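# A two-party facet Bell inequality with no quantum violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill asked in 2005 whether every nontrivial facet of a Bell polytope is violated by quantum correlations. Counterexamples are known for three or more parties, but the two-party case has remained open. We show that the answer is negative for two parties, even with binary outcomes and arbitrary commuting-operator strategies.

## 1. Introduction

Alice and Bob each have $m$ inputs, with outcomes $\pm1$. A no-signalling behaviour is determined by the expectations of $a_x$, $b_y$ and $a_xb_y$. A *Bell expression* is a function
$$F(a,b)=f_0+\sum_x f_xa_x+\sum_y f'_yb_y+\sum_{x,y}F_{xy}a_xb_y ,$$
which we also view as an affine function of behaviours. We call $(F_{xy})$ its *matrix*.

The Bell polytope $\mathcal C$ is the convex hull of the deterministic behaviours $(a,b)\in\{\pm1\}^{2m}$. It is full-dimensional. Its *trivial* facets are the positivity constraints $(1\pm a_x)(1\pm b_y)\ge0$.

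The quantum set $\mathcal Q\supseteq\mathcal C$ consists of the behaviours given by a unit vector $\psi$ and self-adjoint contractions $A_x,B_y$ with $A_xB_y=B_yA_x$. It includes all tensor-product strategies, in any dimension.

Gill's problem [1] asks whether every nontrivial facet of a Bell polytope is violated by some quantum behaviour.

### Previous results

- For three or more parties the answer is no. This was shown by Almeida et al. [2], with further examples by Augusiak et al. [3].
- For two parties, Linden, Popescu, Short and Winter [4] found nontrivial inequalities with no quantum violation. These are not facets [5].
- Escolà, Calsamiglia and Winter [6] proved that every nontrivial two-party binary facet *without marginal terms* has a quantum violation. They left the general two-party case open.
- Ramanathan [7] proved that every nontrivial two-party facet is violated by *almost-quantum* correlations, a semidefinite relaxation of $\mathcal Q$.

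The two-party results thus pointed to a positive answer. A positive answer was also recently conjectured for a related family of polytopes [8].

### The result

**Theorem 1.** For infinitely many $m$ there is a Bell expression $H$ with the following properties.

1. $H\ge0$ defines a nontrivial facet of $\mathcal C$.
2. $H\ge0$ holds on $\mathcal Q$, and every quantum behaviour with $H=0$ is classical.

So $\mathcal Q$ has a flat face of codimension one that meets the interior of the no-signalling polytope. Near any relative interior point of this face, $\mathcal Q$ and $\mathcal C$ coincide. By [7], this facet inequality also separates quantum from almost-quantum correlations. Our $m$ is enormous, and we make no attempt to reduce it.

### The method

Gill's problem is related to the facet–ray correspondence of Solus, Uhler and Yoshida [9]. For a graph with no $K_5$ minor, they show that each facet normal of the cut polytope is the off-diagonal part of an extremal positive semidefinite matrix with that graph's sparsity pattern. Geometrically, the facet hyperplane is translated until it supports the elliptope, where it gives an extreme ray of the dual cone.

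The polytope $\mathcal C$ is the cut polytope of $K_{1,m,m}$, and $\mathcal Q$ lies between it and the elliptope [10]. Gill's problem therefore asks whether a nontrivial facet can give an extreme ray of the dual cone of $\mathcal Q$ with no translation at all.

Our construction begins with a positive semidefinite matrix of pattern $K_{1,m,m}$ whose kernel contains a prescribed family of cuts. This gives a robust quantum inequality $T\ge0$. It is far from a facet, because its zeros give equal answers on large groups of inputs. We then add a small perturbation that creates new zeros, in which a few individually addressed answers are flipped. There are enough new zeros to span a facet (Section 4), and the perturbation is too small to create a quantum violation (Section 5).

## 2. Construction

Let $n$ be a sufficiently large power of two, and put
$$t=121,\quad D=2t,\quad q=n^4,\quad \ell=q-2,\quad L=n^5,\quad R=L^{2t},\quad \gamma=2^{-15},\quad \eta=L^{-11}.$$
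All implied constants are absolute. We write $\mathbf 1$ for an all-ones vector.

### 2.1 Words and relations

Consider variables $z\in\{\pm1\}^L$. A *literal* $(k,\sigma)$ is the statement $z_k=\sigma$. A *word* $\tau$ is a sequence of between $1$ and $t$ literals, with repetitions allowed. Its weight is $\omega_\tau=L^{-|\tau|}$, so that $\sum_\tau\omega_\tau=O(1)$.

Let $p_\tau(z)\in\{0,1\}$ indicate that all literals of $\tau$ hold. Put
$$\phi_\tau=\epsilon_\tau(2p_\tau-1),$$
with the sign $\epsilon_\tau$ chosen so that $\phi_\tau(\mathbf 1)=-1$.

For a vector $\alpha$ indexed by words, put $\pi_\tau(\alpha)=(1+\epsilon_\tau\alpha_\tau)/2$ and $\pi_\emptyset=1$. For $0\le|\tau|<t$ and $k\in[L]$, define two affine forms, called *relations*:
$$\pi_\tau-\pi_{\tau(k,+)}-\pi_{\tau(k,-)},\qquad \pi_\tau-\pi_{(k,+)\tau}-\pi_{(k,-)\tau}.$$
Each such relation $\rho$ has weight $\omega_\rho=L^{-|\tau|-1}$, and $\rho(\phi(z))=0$ for all $z$.

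A word $\tau$ occurs in relations of total weight $4\omega_\tau$ if $|\tau|<t$, and $2\omega_\tau$ if $|\tau|=t$. Write $\rho^\circ$ for the linear part of $\rho$. It has at most three nonzero coefficients, each $\pm\frac12$. Hence, for any Hilbert-space vectors $\xi_\tau$,
$$\sum_\rho\omega_\rho\|\rho^\circ(\xi)\|^2\le3\sum_\tau\omega_\tau\|\xi_\tau\|^2. \tag{1}$$

### 2.2 Inputs and the main term

Put $R_\tau=\omega_\tau R$. Each party's inputs, called *sites*, are the pairs $(\tau,r)$ with $0\le r<R_\tau$. Such a site has *type* $\tau$ and *colour* $r\bmod 8$. There are $m=(2^{t+1}-2)R$ sites per party.

Let $\alpha_\tau$ and $\beta_\tau$ be the averages of Alice's and Bob's answers over the sites of type $\tau$. Define
$$T=\sum_\tau\omega_\tau(1-\alpha_\tau\beta_\tau)+\gamma\sum_\rho\omega_\rho\,\rho(\alpha)\rho(\beta).$$
Let $a^0(z)$ be the strategy that answers $\phi_\tau(z)$ at every site of type $\tau$. Then $T(a^0(z),a^0(z))=0$.

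The sparse positive semidefinite matrix mentioned in the introduction comes from the identity
$$\begin{aligned}T={}&\frac1{2R}\Big[\sum_x(a_x-\alpha_{\tau(x)})^2+\sum_y(b_y-\beta_{\tau(y)})^2\Big]+\frac12\sum_\tau\omega_\tau(\alpha_\tau-\beta_\tau)^2\\&+\frac\gamma4\sum_\rho\omega_\rho\big[(\rho(\alpha)+\rho(\beta))^2-\rho^\circ(\alpha-\beta)^2\big],\end{aligned}$$
valid on sign vectors. By (1), the right side is a positive semidefinite form in $(1,a,b)$. Its pattern is contained in $K_{1,m,m}$.

### 2.3 Addresses

For the rest of Section 2, let $P$ be any function given in the form
$$P=P_0+\sum_{|\tau|\le2}P_\tau\phi_\tau,\qquad P_0,P_\tau\in\mathbb Z,\qquad |P_0|+\sum|P_\tau|=O(L). \tag{2}$$
Set $P_\tau=0$ for longer words. We choose $P$ in Section 3.

An *address* is a vector $c\in\mathbb F_q^{4t}$. Its dual BCH codeword $u_c\in\{\pm1\}^\ell$ is
$$u_c(s)=(-1)^{\operatorname{Tr}\sum_jc_js^{2j-1}},\qquad s\in\mathbb F_q\setminus\{0,1\}.$$
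The Weil–Carlitz–Uchiyama bound [11] states that $\big|\sum_{s\in\mathbb F_q}(-1)^{\operatorname{Tr}f(s)}\big|\le(\deg f-1)\sqrt q$ for every polynomial $f$ of odd degree. Thus
$$|\langle u_c,u_{c'}\rangle|/q=O(n^{-2})\qquad(c\ne c'). \tag{3}$$
Put $h_c(w)=(2\langle u_c,w\rangle/q)^t$.

Identify addresses with strings of $16t\log_2n$ bits. The address $c(x)$ of the site $x=(\tau,r)$ consists of fixed-length fields containing, in order:

- the number $\lfloor r/8\rfloor$, least significant bit first;
- the colour, the word $\tau$, and the integer $P_\tau$;
- a bit $1$, followed by zero padding.

This needs only $(15t+10)\log_2n+O(1)$ bits. The sites of one party have distinct nonzero addresses.

Divide the first $32\ell$ variables of $z$ into sixteen *registers*, one for each party and colour. A register is a pair $(w,v)$ of blocks of $\ell$ variables each.

For a site $x$ of either party, let $h_x(z)=h_{c(x)}(w)$, where $w$ belongs to the register of that party and colour. Expanding the power gives $h_x=\sum_\kappa h_{x\kappa}\phi_\kappa$. Here
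$$h_{x\kappa}=\tfrac12(2/q)^t\,\epsilon_\kappa\prod_{i=1}^t\sigma_i\,u_{c(x)}(k_i)$$
if $\kappa=(k_1,\sigma_1)\cdots(k_t,\sigma_t)$ has all its variables in $w$, and $h_{x\kappa}=0$ otherwise.

For each party and all words $\tau,\kappa$,
$$\sum_{x\text{ of type }\tau}h_{x\kappa}=0. \tag{4}$$
To see this, fix the colour and all but the first $t$ coordinates of $c(x)$. Those $t$ coordinates then range freely over $\mathbb F_q^t$, since $q^t$ divides $R_\tau/8$.

It therefore suffices to show that, for nonzero $s_1,\dots,s_t\in\mathbb F_q$, some sum $\sum_is_i^{2j-1}$ with $j\le t$ is nonzero. Otherwise, by squaring, all power sums of degrees $1,\dots,t$ vanish. By the Vandermonde determinant, every element then occurs an even number of times among the $s_i$. This is impossible because $t$ is odd.

### 2.4 The Bell expression

Define
$$J=-\frac1R\sum_{x,\kappa}h_{x\kappa}\,a_x\beta_\kappa,\qquad J'=-\frac1R\sum_{y,\kappa}h_{y\kappa}\,\alpha_\kappa b_y .$$
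These terms reward the answer $+1$ at a site whose register holds its address. The reward will be offset by
$$G(z)=\sum_{\text{registers }(w,v)}\big(h_0(v)-1\big)=-16+\sum_{|\kappa|=t}G_\kappa\phi_\kappa .$$
The expansion is as above, so $|G_\kappa|\in\{0,\frac12(2/q)^t\}$ and $\sum|G_\kappa|=O(1)$.

For $f=f_0+\sum f_\tau\phi_\tau$ equal to $P$ or $G$, define
$$\widetilde f=f_0+\sum_\tau f_\tau\big(\tfrac12(1+\alpha_\tau)(1+\beta_\tau)-1\big).$$
At $a=b=a^0(z)$ this equals $f(z)$, and its derivative with respect to any answer equal to $-1$ is zero.

Our Bell expression is
$$\boxed{H=T+J+J'+\eta\widetilde P+\tfrac2R\widetilde G+C,}$$
where $C=\sum C_{xy}a_xb_y$ is a sparse term that we now define.

The matrices of $J$ and $J'$ have entries in $\{0,\pm j_0\}$, where $j_0=(2n)^t/(2R^2)$. The matrix of $T+\eta\widetilde P+\frac2R\widetilde G$ takes a constant value $\mu_{\tau\kappa}$ on each block of types $(\tau,\kappa)$. Two distinct words share at most two relations, so the off-diagonal blocks take only $O(1)$ values in total. On the diagonal blocks,
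$$\mu_{\tau\tau}=R_\tau^{-2}\Big(-\omega_\tau+\frac\gamma4\sum_{\rho\ni\tau}\omega_\rho+\frac{\eta P_\tau}2+\frac{G_\tau}R\Big),\qquad \frac12\le\frac{R^2|\mu_{\tau\tau}|}{L^{|\tau|}}\le2. \tag{5}$$
All these numbers lie in $R^{-3}\mathbb Z$ and are $O(L^t/R^2)$.

Let $V_\tau$ consist of the $O(1)$ integers $R^3(\mu+ij_0)$, where $i\in\{0,\pm1,\pm2\}$ and $\mu$ is either $\mu_{\tau\tau}$ or an off-diagonal value. Put
$$\Lambda_\tau=\{0,\pm1\}\cup\big\{\pm\lfloor |v|/2^i\rfloor,\ \pm\lceil |v|/2^i\rceil:\ v\in V_\tau,\ i\ge0\big\}.$$
This symmetric set contains $V_\tau$ and has $O(\log n)$ elements. Each element $k\ge2$ is the sum of the smaller positive elements $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.

List $\Lambda_\tau+\Lambda_\tau$ in increasing order as $s_0,\dots,s_{N-1}$. For $d=(r-r')\bmod R_\tau$, set
$$C_{(\tau,r),(\tau,r')}=R^{-3}s_{\lfloor d/8\rfloor}\qquad\text{if }d<8N.$$
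All other entries of $C$ are zero. Every row and column of $C$ sums to zero and has $O(\log^2n)$ nonzero entries.

Let $M$ be the matrix of $H$.

**Lemma 2.**

(a) $M_{xy}=O(L^t/R^2)$. There is a circuit $\mathfrak m$ of size $(\log n)^{O(1)}$, independent of $P$, with $\mathfrak m(c(x),c(y))=R^3M_{xy}$.

(b) Let $x$ have type $\tau$. Every entry of row $x$ of $R^3M$ is a sum of three elements of $\Lambda_\tau$. For at least seven colours, every element of $\Lambda_\tau$ occurs in that row at a site of type $\tau$ and that colour. The same holds for columns.

(c) The bipartite graph of nonzero entries of $M$ is connected.

*Proof.* (a) The definitions use only arithmetic in $\mathbb F_q$ and on $O(\log n)$-bit numbers. They depend on $P$ only through $P_\tau$, which is part of the address.

(b) The first claim follows from the definitions. For $y$ of type $\tau$, the entry $J_{xy}$ does not depend on $y$. Also $J'_{xy}=0$ unless all variables of $\tau$ lie in the register of $y$, which happens for at most one colour. On each other colour, $R^3(M_{xy}-C_{xy})$ is a fixed element of $\Lambda_\tau$, while $R^3C_{xy}$ takes every value in $\Lambda_\tau+\Lambda_\tau$. Columns are treated in the same way.

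(c) In a diagonal block, $J$ and $J'$ vanish unless $|\tau|=t$, and $j_0=o(L^t/R^2)$. By (5), every entry outside the sparse support of $C$ is nonzero. So each diagonal block is connected.

Suppose $\kappa$ extends $\tau$ by one literal at either end. By (4), the average entry of block $(\tau,\kappa)$ is $\mu_{\tau\kappa}$. This is nonzero, since all relations containing both words contribute with the same sign. Such extensions connect all words. ∎

## 3. Choosing $P$

We say that a register $(w,v)$

- *points to $c\ne0$* if $\operatorname{dist}(w,u_c)\le2D$ and $\langle\mathbf 1,v\rangle=\langle u_c,w\rangle$;
- *points to $0$*, or is *idle*, if $\operatorname{dist}(w,\mathbf 1)\le2D$ and $\langle\mathbf 1,v\rangle=q/2$.

Here dist is Hamming distance. By (3), a register points to at most one address.

An assignment of addresses to the sixteen registers is *balanced* if $\sum\mathfrak m(c,c')=0$. The sum runs over all pairs of an Alice register and a Bob register whose addresses $c,c'$ are both nonzero.

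We need $P$ to enforce balance while hiding the addresses from polynomials of low degree. The hiding is modelled on zero-knowledge proofs with local checks [12], and uses Minsky–Papert symmetrization [13].

**Lemma 3.** There is a nonnegative integer-valued $P$ of the form (2) with the following properties. Call $z$ *valid* if $P(z)=0$.

(a) For valid $z$, the registers point to a balanced assignment.

(b) Fix $I\subseteq[L]$ with $|I|\le D$, and an address $c_g$ for each register $g$. There is a linear functional $\mathbb E^*$ on polynomials of degree at most $D$, with $\mathbb E^*1=1$, that has the following property. For every balanced assignment $(c'_g)$ with $c'_g\in\{0,c_g\}$, the functional $\mathbb E^*$ is a linear combination of evaluations at valid points with $z_I=\mathbf 1$ whose registers point to $(c'_g)$.

*Proof.* Take a Boolean circuit of fan-in two whose inputs are the register contents and sixteen proposed addresses. It accepts when the registers point to those addresses and the assignment is balanced. By Lemma 2(a), it can be chosen independently of $P$ and of size $q(\log n)^{O(1)}=o(L)$.

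Give each wire a new block of $d_0=4D+1$ variables, whose majority represents the wire's value. Impose the following affine inequalities $\Phi_j(z)\ge0$.

- For each gate, and each assignment $\xi$ to its blocks whose majorities violate the gate, require $\operatorname{dist}(z|_{\text{blocks}},\xi)-1\ge0$. Exclude rejecting assignments to the output block in the same way.
- For each register variable $z_k$, with input block $B$, require $d_0-1\pm\big(\sum_{i\in B}z_i-d_0z_k\big)\ge0$. These two inequalities say that the majority of $B$ is $z_k$.

Each $\Phi_j$ is integer-valued and at most $3d_0$. Give it a new *slack block* of $4d_0$ variables, and let $s_j$ count the minus signs in that block. Set
$$P=8\sum_j(\Phi_j-s_j)^2.$$
There are $o(L)$ summands, each with $O(1)$ variables and bounded coefficients. So the variables fit, and (2) holds, the factor 8 clearing denominators. Property (a) is immediate.

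For (b), fix the coordinates in $I$ and all unused coordinates to $+1$. All cubes, balls and uniform distributions below refer to the remaining coordinates. We use two elementary facts.

**(F1)** A polynomial of degree at most $D$ that vanishes on a Hamming ball of radius $D$ vanishes on the whole cube. Hence, on such polynomials, evaluation at any point equals integration against a signed measure supported on any given ball of radius $D$.

**(F2)** For a uniformly random string with exactly $s$ minus signs, the mean of a monomial of degree $j$ is a polynomial in $s$ of degree at most $j$.

We construct a signed measure on the required valid points in three stages.

*Registers.* For each $g$, choose $w^*$ with $\langle u_{c_g},w^*\rangle=q/2$. Let $\nu_g$ be the distribution in which $w=w^*$ and $v$ is uniform subject to $\langle\mathbf 1,v\rangle=q/2$. We reproduce the moments of $\nu_g$ up to degree $D$ using only contents that point to $c'_g$.

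If $c'_g=0$, apply (F1) to $w$, using the ball about $\mathbf 1$.

Otherwise, given $w$, take $v$ uniform with $\operatorname{dist}(w,u_{c_g})$ minus signs. This distance is affine in $w$. By (F2), averaging a polynomial of degree at most $D$ over $v$ gives a polynomial of degree at most $D$ in $w$. Its value at $w^*$ is the $\nu_g$-mean. Now apply (F1), using the ball about $u_{c_g}$ with its $I$-coordinates reset to $+1$. This ball lies within distance $2D$ of $u_{c_g}$.

Take the product of these signed measures over all registers.

*Wires.* The register contents and the addresses $(c'_g)$ determine all wire values. For a wire of value $+1$, set its block to $\mathbf 1$. For a wire of value $-1$, use (F1) to reproduce evaluation at $\mathbf 1$ on the ball about the string that is $-1$ outside $I$. Strings in this ball have at most $2D$ plus signs, so their majority is $-1$. In both cases, the moments up to degree $D$ are those of the point $\mathbf 1$.

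*Slack blocks.* Given the other variables, choose each slack block independently and uniformly subject to $s_j=\Phi_j(z)$.

Now integrate a polynomial of degree at most $D$, taking the stages in reverse order. By (F2), the slack stage is a fixed linear map that does not increase degree. The wire stage substitutes $\mathbf 1$. The register stage integrates against $\prod_g\nu_g$. The result does not depend on $(c'_g)$, and defines $\mathbb E^*$. ∎

We fix this $P$, which completes the definition of $H$.

## 4. The zeros of $H$ span a hyperplane

For valid $z$, call a site *selected* if its register points to its address. Call it a *defect* if, in addition, its type satisfies $\phi_\tau(z)=-1$. For invalid $z$, no site is selected.

Obtain strategies $a(z),b(z)$ from $a^0(z)$ by changing each party's answers at its defects to $+1$. Each party has at most eight defects. For valid $z$, the definition of $h_x$ and (3) give
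$$h_x(z)\ge100\ \text{ if $x$ is selected},\qquad h_x(z)=O(n^{-2t})\ \text{ otherwise}. \tag{6}$$
Put $E(z)=H(a(z),b(z))$.

**Lemma 4.** If $z$ is invalid, then $E(z)\ge\eta/2$. If $z$ is valid, then $E(z)\ge0$, with equality when every non-idle register selects a defect.

*Proof.* By (4) and the zero row and column sums of $C$,
$$H(a^0(z),a^0(z))=\eta P(z)+\tfrac2RG(z).$$
Since $G=O(1)$, this proves the first claim.

At the same point, the derivative of $H$ with respect to an answer $a_x=-1$ is $(1-h_x(z))/R$. Indeed, $T$ contributes $1/R$, $J$ contributes $-h_x(z)/R$, and all other terms contribute zero. The same holds for Bob. So for valid $z$, with defect sets $X$ and $Y$,
$$E(z)=\frac2R\Big(G(z)-\sum_{x\in X}(h_x(z)-1)-\sum_{y\in Y}(h_y(z)-1)\Big)+4\sum_{X\times Y}M_{xy}.$$
An idle register contributes $0$ to $G$. A register pointing to $c\neq0$ contributes $h_c(w)-1\ge99$, and this is cancelled exactly when it selects a defect.

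If every non-idle register selects a defect, the bracket vanishes, and the last sum vanishes by balance. Otherwise the first term is at least $198/R$, while the last is $O(L^t/R^2)=o(1/R)$. ∎

**Proposition 5.** A Bell expression $F$ that vanishes at all deterministic zeros of $H$ is a multiple of $H$.

*Proof.* Let $X$ and $Y$ be sets of Alice's and Bob's sites. Suppose the colours within each set are distinct, and at most two types occur in total. We claim that
$$\sum_{X\times Y}M_{xy}=0\quad\Longrightarrow\quad\sum_{X\times Y}F_{xy}=0. \tag{7}$$

Apply Lemma 3(b), with $I$ the set of variables in these types. Assign to the register of each site of $X$ or $Y$ that site's address, and assign $0$ to the other registers. For $X'\in\{\emptyset,X\}$ and $Y'\in\{\emptyset,Y\}$, put
$$f_{X',Y'}(z)=F\big(a^0(z)+2\cdot\mathbf 1_{X'},\ a^0(z)+2\cdot\mathbf 1_{Y'}\big).$$
This polynomial has degree at most $D$. The assignment that retains only the addresses of $X'$ and $Y'$ is balanced.

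Consider a valid point with that assignment and with $z_I=\mathbf 1$. Since $\phi_\tau(\mathbf 1)=-1$, its defect sets are exactly $X'$ and $Y'$. By Lemma 4, $f_{X',Y'}$ vanishes there. Thus $\mathbb E^*f_{X',Y'}=0$ in all four cases. But
$$f_{X,Y}-f_{X,\emptyset}-f_{\emptyset,Y}+f_{\emptyset,\emptyset}=4\sum_{X\times Y}F_{xy}$$
is a constant. This proves (7).

Fix $x$ of type $\tau$. For each of the seven colours $g$ in Lemma 2(b) and each $k\in\Lambda_\tau$, choose $y(g,k)$ of type $\tau$ and colour $g$ with $R^3M_{x,y(g,k)}=k$. Apply (7) with $X=\{x\}$.

- Two-element sets $Y$ give $F_{x,y(g,k)}=-F_{x,y(g',-k)}$ for $g\ne g'$. So $f(k)=F_{x,y(g,k)}$ is independent of $g$, and $f$ is odd.
- Three-element sets give $f(k+k')=f(k)+f(k')$ whenever $k,k',k+k'\in\Lambda_\tau$. By induction, $f(k)=kf(1)$.
- For arbitrary $y$, write $R^3M_{xy}=k_1+k_2+k_3$ with $k_i\in\Lambda_\tau$. Let $Y$ consist of $y$ and three sites $y(g_i,-k_i)$, all of distinct colours. This gives $F_{xy}=R^3f(1)M_{xy}$.

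Thus each row of $(F_{xy})$ is a multiple of the corresponding row of $M$. The same holds for columns. The row and column multipliers agree wherever $M_{xy}\ne0$, so by Lemma 2(c) they are all equal.

After subtracting a multiple of $H$, we may assume that $F$ has zero matrix. Then $f_{\{x\},\emptyset}-f_{\emptyset,\emptyset}$ is twice the coefficient of $a_x$. Applying $\mathbb E^*$ for $X=\{x\}$ and $Y=\emptyset$ shows that this coefficient vanishes. The coefficients of the $b_y$ vanish in the same way. Finally, the constant term vanishes because $H$ has a deterministic zero. ∎

## 5. There is no quantum violation

Fix a commuting-operator strategy. Every self-adjoint contraction satisfies $A=\frac12\int_{-1}^1\operatorname{sgn}(A-s)\,ds$, where $\operatorname{sgn}0=1$. So for both assertions of Theorem 1(2) we may assume $A_x^2=B_y^2=1$.

The averages $\alpha_\tau,\beta_\tau$ and all Bell expressions now denote operators. Write $\langle N\rangle=\langle\psi,N\psi\rangle$ and $\|N\|_\psi=\|N\psi\|$. Put $Z_\tau=\operatorname{sgn}\alpha_\tau$ and $Z'_\tau=\operatorname{sgn}\beta_\tau$, and define
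$$\mathcal S=\sum_\tau\omega_\tau\|Z_\tau-Z'_\tau\|_\psi^2,\qquad \mathcal R=\sum_\rho\omega_\rho\|\rho(Z)\|_\psi^2.$$

### 5.1 Extracting a classical string

We use sequential measurement of almost commuting observables, as in [14].

**Lemma 6.** After adjoining ancillas, Alice has commuting $\pm1$-observables $z^A_1,\dots,z^A_L$, and Bob has commuting $\pm1$-observables $z^B_1,\dots,z^B_L$, with the following property. Write $f^A=f(z^A)$ and $f^B=f(z^B)$, and let $\delta$ be the probability that the two measured strings differ. Then
$$\mathcal D_0:=\delta+\sum_\tau\omega_\tau\big(\|Z_\tau-\phi_\tau^B\|_\psi^2+\|Z'_\tau-\phi_\tau^A\|_\psi^2\big)=O(L^7)(\mathcal S+\mathcal R).$$

*Proof.* Consider the projections $\Pi_\tau=\pi_\tau(Z)$ and $\Pi'_\tau=\pi_\tau(Z')$.

For a word $\tau$, let $\mathcal F_\tau$ consist of its contiguous subwords, with arbitrary changes of signs. Let $\theta_\tau^2$ be the sum of $\|Z_\kappa-Z'_\kappa\|_\psi^2$ over $\kappa\in\mathcal F_\tau$, plus the sum of $\|\rho(Z)\|_\psi^2$ over relations involving only such words. A word of length $i$ belongs to $\mathcal F_\tau$ for $O(L^{j-i})$ words $\tau$ of length $j$. Hence
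$$\sum_\tau\omega_\tau\theta_\tau^2=O(\mathcal S+\mathcal R). \tag{8}$$

Fix $\tau$. For Alice's operators of norm $O(1)$, write $N\approx N'$ if $\|N-N'\|_\psi=O(\theta_\tau)$. This relation is preserved by multiplication on either side by $\Pi_\kappa$, for $\kappa\in\mathcal F_\tau$. For right multiplication, use
$$\|N\Pi_\kappa\|_\psi\le\|N\|_\psi+\|N\|\,\|\Pi_\kappa-\Pi'_\kappa\|_\psi .$$
We make only $O(1)$ such steps.

Each relation has the form $P_1+P_2\approx P_3$ for three projections. Squaring gives $P_1P_2+P_2P_1\approx0$. Multiplying by $P_1$ on either side gives $P_1P_2\approx-P_1P_2P_1\approx P_2P_1$. Therefore
$$P_1P_2\approx0\approx P_2P_1,\qquad P_1P_3\approx P_1\approx P_3P_1 .$$

Let $\kappa\lambda$ be a prefix of $\tau$, with last literal $\lambda$, and let $\bar\lambda$ be the opposite literal. Iterating over the relations that add a literal on the left gives
$$\Pi_{\kappa\lambda}\Pi_\lambda\approx\Pi_{\kappa\lambda}\approx\Pi_\lambda\Pi_{\kappa\lambda},\qquad \Pi_{\kappa\bar\lambda}\Pi_\lambda\approx0\approx\Pi_\lambda\Pi_{\kappa\bar\lambda}.$$
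Since $\Pi_\kappa\approx\Pi_{\kappa\lambda}+\Pi_{\kappa\bar\lambda}$, we obtain
$$\Pi_\kappa\Pi_\lambda\approx\Pi_{\kappa\lambda}\approx\Pi_\lambda\Pi_\kappa. \tag{9}$$

Put $U_k=2\Pi_{(k,+)}-1$ and $U'_k=2\Pi'_{(k,+)}-1$, and let $\theta=L\sqrt{\mathcal S+\mathcal R}$. Applying (8) and (9) to words of length at most two gives
$$\|U_k-U'_k\|_\psi,\quad\|[U_j,U_k]\|_\psi,\quad\|\Pi_{(k,\sigma)}-\tfrac12(1+\sigma U_k)\|_\psi\ =\ O(\theta).$$

Give Alice $L$ ancilla qubits in the state $|0\rangle$, with Pauli operators $\mathsf X_k,\mathsf Z_k$. Define
$$V_k=\tfrac12(1+U_k)+\tfrac12(1-U_k)\mathsf X_k,\qquad V=V_L\cdots V_1,\qquad z_k^A=V^*\mathsf Z_kV.$$
The $V_k$ are unitary, so the $z_k^A$ are commuting $\pm1$-observables.

Let $V'_k$ be $V_k$ with $U_k$ replaced by $U'_k$. It commutes with every $U_j$ and $V_j$. Replacing factors one at a time gives
$$\|V_{j-1}\cdots V_1-V'_1\cdots V'_{j-1}\|_\psi=O(L\theta).$$
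Hence $\|[U_k,V_j]V_{j-1}\cdots V_1\|_\psi=O(L\theta)$. Summing over $j<k$, and using $\mathsf Z_kV_k=V_kU_k\mathsf Z_k$, we find
$$\|z_k^A-U'_k\|_\psi=\|(U_k-U'_k)V_{k-1}\cdots V_1\|_\psi=O(L^2\theta).$$

By (1), Bob's analogue of $\mathcal R$ is $O(\mathcal S+\mathcal R)$. The same construction therefore gives $\|z_k^B-U_k\|_\psi=O(L^2\theta)$. A union bound now gives $\delta=O(L^5\theta^2)$.

Finally, for $\tau=\lambda_1\cdots\lambda_j$, equation (9) gives $\Pi_\tau\approx\Pi_{\lambda_1}\cdots\Pi_{\lambda_j}$. Replacing these factors by $p^B_{\lambda_i}$, from right to left, gives
$$\|\Pi_\tau-p_\tau^B\|_\psi=O(\theta_\tau+L^2\theta).$$
Square and sum using (8), and argue symmetrically for Bob. ∎

Write $\mathbb Ef=\langle f^B\rangle$. We will repeatedly use
$$\|f^A-f^B\|_\psi\le2\|f\|_\infty\sqrt\delta,\qquad |\langle f^A\rangle-\mathbb Ef|\le2\|f\|_\infty\delta. \tag{10}$$

### 5.2 Distance from the classical strategy

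Let $\Gamma_x(z)$ indicate that Alice's site $x$ is a defect. In the following definitions, sums run over sites of type $\tau$:
$$d_\tau=\frac2{R_\tau}\sum_x\Gamma_x,\qquad S_\tau=1-|\alpha_\tau|=\frac1{2R_\tau}\sum_x(A_x-Z_\tau)^2,$$
$$N_\tau=\frac1{2R_\tau}\sum_x(1-\Gamma_x^B)(A_x-Z_\tau)^2,\qquad K_\tau=\frac1{2R_\tau}\sum_x\Gamma_x^B(A_x+Z_\tau)^2.$$
The average of $a(z)$ over type $\tau$ is $\phi_\tau+d_\tau$. Moreover, $d_\tau\neq0$ implies $\phi_\tau=-1$, and $0\le d_\tau\le\zeta:=16L^{-t}$.

Functions of $z^B$ commute with Alice's operators. Hence $0\le N_\tau\le1$ and $0\le K_\tau\le\zeta$. Since $(A_x-Z_\tau)^2+(A_x+Z_\tau)^2=4$,
$$\Delta_\tau:=S_\tau-d_\tau^B=N_\tau-K_\tau,\qquad \Delta_\tau^2\le\tfrac32N_\tau^2+3K_\tau^2\le\tfrac32N_\tau+K_\tau. \tag{11}$$

Put $e_x=A_x-a_x^B$. It is a difference of commuting involutions, so
$$e_x=-\tfrac12a_x^Be_x^2. \tag{12}$$
This identity turns first-order errors into second-order ones.

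Define Bob's quantities $d'_\tau,S'_\tau,N'_\tau,K'_\tau,\Delta'_\tau,e'_y$ symmetrically, using $z^A$. Set
$$\mathcal N=\sum_\tau\omega_\tau\langle N_\tau+N'_\tau\rangle,\qquad \mathcal K=\sum_\tau\omega_\tau\langle K_\tau+K'_\tau\rangle,$$
$$\mathcal D=\mathcal D_0+\mathcal N+\mathcal K+\frac1R\sum_x\|e_x\|_\psi^2+\frac1R\sum_y\|e'_y\|_\psi^2 .$$
We have
$$e_x=\big(A_x-(1-2\Gamma_x^B)Z_\tau\big)+(1-2\Gamma_x^B)(Z_\tau-\phi_\tau^B).$$
So the last two sums in $\mathcal D$ total at most $4(\mathcal N+\mathcal K)+2\mathcal D_0$. By Lemma 6,
$$\mathcal D=O(L^7)\,\mathcal E,\qquad\text{where}\quad\mathcal E:=\mathcal S+\mathcal R+\mathcal N+\mathcal K. \tag{13}$$

### 5.3 The main term

**Lemma 7.** For an absolute constant $c>0$,
$$\langle T\rangle\ge\mathbb E\,T(a(z),b(z))+c\,\mathcal E-2\mathcal K-O(\zeta\mathcal D).$$

*Proof.* We treat the two sums in $T$ separately.

*The first sum.* Suppress the index $\tau$ and put $\Theta=(1-ZZ')/2$. The operators $Z,Z',S,S'$ commute, with $\alpha=Z(1-S)$ and $\beta=Z'(1-S')$. Thus
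$$1-\alpha\beta=S+S'-SS'+2\Theta(1-S)(1-S').$$
The value of $1-\alpha\beta$ at $(a(z),b(z))$ is $d+d'-dd'$.

Substitute $S=\Delta+d^B$ and $S'=\Delta'+d'^A$. By (11),
$$|\langle\Delta\psi,\Delta'\psi\rangle|\le\tfrac34\langle N+N'\rangle+\tfrac12\langle K+K'\rangle.$$
The positive operators $N,K$ commute with $d'^B$, so (10) and (11) give
$$|\langle\Delta\psi,d'^A\psi\rangle|\le\zeta\langle N+K\rangle+2\zeta\sqrt\delta\,\|\Delta\|_\psi=O(\zeta)(\langle N+K\rangle+\delta).$$
The other mixed term is symmetric. The terms involving only $d,d'$ equal $\mathbb E(d+d'-dd')+O(\zeta\delta)$.

Put $\mathcal O=2\sum_\tau\omega_\tau\langle\Theta_\tau(1-S_\tau)(1-S'_\tau)\rangle\ge0$. The expectation of the first sum, minus its classical mean, is therefore at least
$$\mathcal O+\tfrac14\mathcal N-\tfrac32\mathcal K-O(\zeta\mathcal D). \tag{14}$$

The spectral projection of $S$ onto $(\frac12,1]$ is at most $16\Delta^2$, since $S$ commutes with $d^B\le\frac14$. Consequently
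$$\Theta\le4\Theta(1-S)(1-S')+16\Delta^2+16\Delta'^2.$$
As $\|Z-Z'\|_\psi^2=4\langle\Theta\rangle$, equation (11) yields
$$\mathcal S\le96(\mathcal O+\mathcal N+\mathcal K). \tag{15}$$

*The second sum.* Put $\hat\alpha=\alpha-d^B$ and $\hat\beta=\beta-d'^A$. Then
$$\rho(\alpha)=\rho(\hat\alpha)+\rho^\circ(d)^B,\qquad\rho(\beta)=\rho(\hat\beta)+\rho^\circ(d')^A.$$
Expand $\langle\rho(\alpha)\psi,\rho(\beta)\psi\rangle$ into four terms. The term involving only $d,d'$ is the classical mean, up to $O(\zeta\delta)$.

For the mixed terms, write $\hat\alpha_\tau=\phi_\tau^B+\bar e_\tau$, where $\bar e_\tau$ is the average of $e_x$ over type $\tau$. Then $\rho(\hat\alpha)=\rho^\circ(\bar e)$. By (10) and (12),
$$|\langle e_x\psi,d'^A_\kappa\psi\rangle|=O(\zeta)(\|e_x\|_\psi^2+\delta).$$
Each word $\tau$ occurs in relations of total weight at most $4\omega_\tau$. So the mixed terms, summed with weights $\omega_\rho$, are $O(\zeta\mathcal D)$.

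For the remaining term, put
$$\xi_\tau=\hat\alpha_\tau-Z_\tau=-Z_\tau\Delta_\tau-d_\tau^B(Z_\tau-\phi_\tau^B),$$
and define $\xi'_\tau$ symmetrically. By (11),
$$\sum_\tau\omega_\tau(\|\xi_\tau\|_\psi^2+\|\xi'_\tau\|_\psi^2)\le3(\mathcal N+\mathcal K)+O(\zeta\mathcal D).$$
Apply the inequality
$$\operatorname{Re}\langle r+s_1,r+s_2\rangle\ge\tfrac12\|r\|^2-\tfrac32(\|s_1\|^2+\|s_2\|^2)$$
with $r=\rho(Z)\psi$, $s_1=\rho^\circ(\xi)\psi$ and $s_2=\rho^\circ(Z'-Z+\xi')\psi$. By (1), the expectation of $\sum_\rho\omega_\rho\rho(\alpha)\rho(\beta)$, minus its classical mean, is at least
$$\tfrac12\mathcal R-27(\mathcal S+\mathcal N+\mathcal K)-O(\zeta\mathcal D). \tag{16}$$

Add (14) to $\gamma$ times (16). Using (15) and $27\cdot97\gamma<\frac18$, we get
$$\langle T\rangle-\mathbb E\,T(a(z),b(z))\ge\tfrac18(\mathcal O+\mathcal N+\mathcal K)+\tfrac\gamma2\mathcal R-2\mathcal K-O(\zeta\mathcal D).$$
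A second use of (15) finishes the proof. ∎

### 5.4 The perturbation

Put $W=H-T$, and let $p_{\rm bad}$ be the probability that $z^B$ is invalid.

**Lemma 8.**
$$\langle W\rangle\ge\mathbb E\,W(a(z),b(z))+50\,\mathcal K-O(L^{-8}\mathcal D)-O(n^{-t/2})\,p_{\rm bad}.$$

*Proof.* We first bound the operator norm of the matrix of $J$. For sites $x,x'$ of different colours, $(JJ^{\mathsf T})_{xx'}=0$. For sites of the same colour,
$$(JJ^{\mathsf T})_{xx'}=\frac{L^t}{R^3}\sum_\kappa h_{x\kappa}h_{x'\kappa}=\frac{(8n)^t}{4R^3}\left(\frac{\langle u_{c(x)},u_{c(x')}\rangle}q\right)^t.$$
By (3), the absolute row sums are $O(n^tR^{-3})(1+Rn^{-2t})=O(n^{-t}R^{-2})$. Thus $\|J\|=O(n^{-t/2}/R)$, and $J=O(n^{-t/2})$ on sign vectors. The same bounds hold for $J'$. Taking $b=a^0(z)$ and optimizing over $a$ gives
$$\frac1R\sum_x|h_x(z)|=O(n^{-t/2})\qquad\text{for every }z. \tag{17}$$

The other three terms satisfy the following bounds on sign vectors. The matrices of $\widetilde P$ and $\widetilde G$ are block diagonal with constant blocks. For $C$, use its absolute row and column sums.

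| Term | Value | Matrix norm and each partial derivative |
|---|---|---|
| $\eta\widetilde P$ | $O(\eta L)$ | $O(\eta L^3/R)$ |
| $\frac2R\widetilde G$ | $O(1/R)$ | $O(n^t/R^2)$ |
| $C$ | $O(L^{-t}\log^2n)$ | $O(L^{-t}\log^2n/R)$ |

Hence $W=O(L^{-8})$ on sign vectors, and its matrix has norm $O(L^{-8}/R)$.

By (4), the derivative of $J+J'$ in $a_x$ at $b=a^0(z)$ is $-h_x(z)/R$. Bob's at most eight defects change it by $O(j_0)$. Therefore
$$-R\,\frac{\partial W}{\partial a_x}(b(z))=h_x(z)+O(L^{-8}), \tag{18}$$
and symmetrically for Bob.

Now use the exact identity
$$W(A,B)=W(A,b^B)+W(a^A,B)-W(a^A,b^B)+\sum_{x,y}W_{xy}(A_x-a_x^A)(B_y-b_y^B).$$
By (10), $\sum_x\|A_x-a_x^A\|_\psi^2=O(R\mathcal D)$, and likewise for Bob. So the last sum has expectation $O(L^{-8}\mathcal D)$.

Each of $W(a^A,b^B)$, $W(a^A,b^A)$ and $W(a^B,b^B)$ has expectation $\mathbb E\,W(a(z),b(z))+O(L^{-8}\delta)$. Expand the first two terms of the identity using (12) and (18). This gives
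$$\begin{aligned}\langle W\rangle={}&\mathbb E\,W(a(z),b(z))+O(L^{-8}\mathcal D)\\&+\frac1{2R}\sum_x\big\langle(a_xh_x)^Be_x^2\big\rangle+\frac1{2R}\sum_y\big\langle(b_yh_y)^A(e'_y)^2\big\rangle.\end{aligned}$$

The operator $e_x^2$ lies between $0$ and $4$ and commutes with $z^B$. We may therefore bound the sum over $x$ separately for each value of $z^B$.

- By (17), invalid values contribute at least $-O(n^{-t/2})p_{\rm bad}$.
- By (6), unselected sites at valid values contribute at least $-O(n^{-2t}\mathcal D)$.
- Selected sites have $a_xh_x\ge100$, so they contribute at least $\frac{50}R\sum_x\langle\Gamma_x^Be_x^2\rangle$.

Finally, $\Gamma_x^B(A_x+Z_\tau)=\Gamma_x^B(e_x+Z_\tau-\phi_\tau^B)$ and $\sum_x\Gamma_x\le8$. Hence
$$\sum_\tau\omega_\tau\langle K_\tau\rangle\le\frac1R\sum_x\langle\Gamma_x^Be_x^2\rangle+\frac8R\sum_\tau\|Z_\tau-\phi_\tau^B\|_\psi^2 .$$
The last term is $O(L^{-t}\mathcal D)$. The sum over $y$ is symmetric, since $z^A$ is invalid with probability at most $p_{\rm bad}+\delta$. ∎

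### 5.5 Proof of Theorem 1

Add Lemmas 7 and 8. Lemma 4 gives $\mathbb E\,E(z)\ge\frac\eta2p_{\rm bad}$, and (13) bounds $\mathcal D$. We obtain
$$\langle H\rangle\ge\Big(\frac\eta2-O(n^{-t/2})\Big)p_{\rm bad}+\big(c-O(L^{-1})\big)\,\mathcal E.$$
Here $\eta=n^{-55}$ and $t/2>60$, and the implied constants do not depend on the strategy. For large $n$ both coefficients are positive. Thus $H\ge0$ on $\mathcal Q$.

If $\langle H\rangle=0$, then $\mathcal E=0$, and so $\mathcal D=0$. It follows that $A_x\psi=a_x^B\psi$ and $B_y\psi=b_y^A\psi=b_y^B\psi$. The behaviour is then a mixture of the deterministic behaviours $(a(z),b(z))$. This proves part 2.

In particular, $H\ge0$ on $\mathcal C$. By Proposition 5, the face $\mathcal C\cap\{H=0\}$ lies in only one hyperplane, so it is a facet. By Lemma 2(c), the matrix of $H$ has no zero row, whereas the matrix of a trivial facet has a single nonzero entry. This proves part 1. ∎

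## References

1. R. Gill, *Bell inequalities holding for all quantum states*, Open Quantum Problems, Problem 26.B (2005). See O. Krüger and R. F. Werner, arXiv:quant-ph/0504166.
2. M. L. Almeida, J.-D. Bancal, N. Brunner, A. Acín, N. Gisin and S. Pironio, *Guess your neighbour's input: a multipartite non-local game with no quantum advantage*, arXiv:1003.3844.
3. R. Augusiak, T. Fritz, M. Kotowski, M. Kotowski, M. Pawłowski, M. Lewenstein and A. Acín, *Tight Bell inequalities with no quantum violation from qubit unextendible product bases*, arXiv:1112.3238.
4. N. Linden, S. Popescu, A. J. Short and A. Winter, *Quantum nonlocality and beyond: limits from nonlocal computation*, Phys. Rev. Lett. 99 (2007), 180502.
5. R. Ramanathan, M. T. Quintino, A. B. Sainz, G. Murta and R. Augusiak, *On the tightness of correlation inequalities with no quantum violation*, arXiv:1607.05714.
6. L. Escolà, J. Calsamiglia and A. Winter, *All tight correlation Bell inequalities have quantum violations*, arXiv:1908.06669.
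7. R. Ramanathan, *All two-party facet Bell inequalities are violated by Almost Quantum correlations*, arXiv:2004.07673.
8. R. Faleiro, F. Hirsch, E. Zambrini Cruzeiro and N. Gisin, *Bell inequalities from outcome equalities*, arXiv:2603.17030.
9. L. Solus, C. Uhler and R. Yoshida, *Extremal positive semidefinite matrices for graphs without $K_5$ minors*, arXiv:1506.06702.
10. D. Avis, H. Imai and T. Ito, *On the relationship between convex bodies related to correlation experiments with dichotomic observables*, J. Phys. A 39 (2006), 11283.
11. L. Carlitz and S. Uchiyama, *Bounds for exponential sums*, Duke Math. J. 24 (1957), 37–41.
12. C. Dwork, U. Feige, J. Kilian, M. Naor and S. Safra, *Low communication 2-prover zero-knowledge proofs for NP*, CRYPTO 1992.
13. M. Minsky and S. Papert, *Perceptrons*, MIT Press, 1969.
14. J. Kempe, H. Kobayashi, K. Matsumoto, B. Toner and T. Vidick, *Entangled games are hard to approximate*, SIAM J. Comput. 40 (2011), 848–877.
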